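\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[A stable form of Nash's rationality conjecture]{Real quadric bundles and a stable form\\ of Nash's rationality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nash conjectured that every closed connected manifold is the real locus of a rational variety. For nonsingular projective varieties this fails from dimension two on. We prove that it holds, in every dimension, after passing to sphere bundles. In particular, if $M$ is stably parallelisable, then some product $M\times S^a\times S^b$ is the real locus of a nonsingular projective rational variety. Moreover, rational real loci realise every connected finite homotopy type up to any given degree.
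\end{abstract}

\maketitle

\section{Introduction}

The real locus of a nonsingular projective variety which is rational over $\R$ is a closed connected manifold. Nash \cite{Nash} conjectured that every closed connected manifold has a rational model. The aim of this article is to prove a stable form of this statement, with models which are nonsingular and projective.

For surfaces the situation is well understood. Comessatti \cite{Com} showed that orientable surfaces of genus at least $2$ have no rational model. The others have exactly one \cite{BH}, and Blanc and Mangolte \cite{BlM} extended the classification of models to geometrically rational surfaces. Their main objects are the conic bundles $y_1^2+y_2^2=f(x)$, whose geometry is governed by the set $\{f\geq0\}$.

In higher dimension the known results are mostly negative. Koll\'ar \cite{Kol98} found severe restrictions on orientable $3$-manifolds, and by a theorem of Viterbo no hyperbolic manifold occurs (see \cite{Kha}). The general positive results give up part of the algebraic structure. Any two closed connected manifolds of the same dimension are related by differentiable blow-ups and blow-downs \cite{BM,Mik}, and every closed connected $3$-manifold is the real locus of a rational Moishezon threefold \cite{Kol02}. We keep the algebraic structure and let the dimension grow.

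\begin{thm}\label{Thm:Nash}
Let $M\subset\R^n$ be a closed connected smooth manifold, and let $S_N(M)$ be the boundary of a tubular neighbourhood of $M$ in $\R^N\supset\R^n$; this is a sphere bundle over $M$. For infinitely many $N$ the following hold:
\begin{enumerate}
\item $S_N(M)$ is diffeomorphic to the real locus of a nonsingular projective variety which is stably rational over $\R$;
\item for all large $b$, $S_N(M)\times S^b$ is diffeomorphic to the real locus of a nonsingular projective variety which is rational over $\R$.
\end{enumerate}
\end{thm}

\begin{cor}\label{Cor:Product}
If $M$ is closed, connected and stably parallelisable, then $M\times S^a\times S^b$ is the real locus of a nonsingular projective rational variety, for suitable $a$ and $b$.
\end{cor}

Every closed hyperbolic manifold has a stably parallelisable finite cover \cite{Sul}. So the corollary applies, in each dimension at least $2$, to manifolds which have no rational model themselves.

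\begin{cor}\label{Cor:Homotopy}
For each connected finite complex $K$ and each integer $r$, there is a nonsingular projective rational variety $X$ with an $r$-connected map $X(\R)\to K$.
\end{cor}

Thus connectedness is the only restriction on the homotopy type, in a fixed range of degrees, that holds for rational varieties of all dimensions. These results follow from a statement on quadric bundles. A \emph{domain} in a manifold is a compact smooth submanifold of codimension $0$ with boundary.

\begin{thm}\label{Thm:Quadric}
Let $W\subset\R^n$ be a non-empty domain. The following are equivalent:
\begin{enumerate}
\item $W$ is connected;
\item for all large $j$ there is a polynomial $f$ on $\R^{n+j}$, with $0$ as a regular value, such that $\{f\geq0\}$ is isotopic to $W\times D^j$ (with rounded corners) and
\[y_1^2+\dots+y_k^2=f(x)\]
is stably rational over $\R$ whenever $k$ is a sufficiently large power of $2$.
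\end{enumerate}
\end{thm}

The polynomial $f$ is carefully chosen, and we claim nothing for a general one. We obtain no explicit bound on the dimensions. When $M$ is not stably parallelisable, our method does not allow us to replace the sphere bundle by a product.

\subsection*{Strategy of the proof}
We consider the varieties $|y|^2=f$ over toric bases, and call the boundary of $\{f\geq0\}$ a wall. We first show that an isotopy of a wall which keeps its algebraic model does not change the stable birational class. The underlying device, a correspondence whose fibres on both sides are rational, comes from \cite{BCSS}.

Two models of the same wall can be compared if the class of the diagonal is algebraic. One cannot arrange this by making all homology algebraic, because of the examples of Benedetti and Ded\`o \cite{BD}. We use instead \emph{balanced} models, in which every class is tied by an algebraic correspondence to one fixed variety with two real components. This gives an invariant of domains which depends only on topology and is preserved by toric blow-ups.

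Finally, blow-ups and flips reduce any connected domain to a ball. This step is in the spirit of \cite{BM,Mik,Kol02}, but does not use their results.

\subsection*{Outline of the article}
Section~\ref{Sec:Nota} fixes notation, and Section~\ref{Sec:Top} contains the homotopy theory. Section~\ref{Sec:Walls}, the technical core, proves the invariance under isotopy. Balanced walls are constructed in Section~\ref{Sec:Bal}, and the flips in Section~\ref{Sec:Flips}. The results stated above are deduced in Section~\ref{Sec:Proofs}.

\section{Notation}\label{Sec:Nota}

Varieties and rational maps are defined over $\R$. An \emph{algebraic manifold} is a nonsingular real algebraic set, and a \emph{model} of a closed manifold is such a structure on it. Regular maps are those of \cite{BCR}. The words ``close'' and ``small'' refer to the $C^\infty$ topology. We write $|y|^2=\sum y_i^2$ over any ring.

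Homology and cohomology have coefficients in $\mathbb Z/2$, and are identified by Poincar\'e duality on closed manifolds. On compact algebraic manifolds, algebraic classes are preserved by products, regular pull-backs and regular push-forwards. They include the Stiefel--Whitney classes of algebraic bundles. Stably algebraic bundles are algebraic. A smooth section of an algebraic bundle, regular on an algebraic submanifold, is a limit of regular sections with the same restriction. For all this see \cite[Chapters 11 and 12]{BCR}.

A class on a closed manifold is \emph{embedded} if it is a sum of classes of smooth submanifolds. By transversality, this property is preserved by pull-backs and products. A smooth map from a closed manifold to an algebraic manifold has \emph{algebraic bordism class} if it is bordant to a regular map from a compact algebraic manifold. We use three classical results.

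\begin{itemize}
\item[(NT)] Let $\varphi\colon N\to Y$ have algebraic bordism class. Let $L\subset N$ be a disjoint union of closed submanifolds, possibly empty, with models for which the normal bundle is algebraic and $\varphi|_L$ is regular. Then there are a model of $N$ containing $L$ as an algebraic submanifold, and a regular map on it which is arbitrarily close to $\varphi$ and equal to $\varphi$ on $L$ \cite[Theorem 2.8.4]{AKbook}.
\item[(IS)] If $Y$ is compact, $\varphi\colon N\to Y$ has algebraic bordism class if and only if $\varphi_*(w\cap[N])$ is algebraic for every monomial $w$ in the Stiefel--Whitney classes of $N$ \cite{IS}.
\item[(BT)] Every closed manifold has a model on which all embedded classes are algebraic \cite{BT,AK81}.
\end{itemize}

Toric varieties are split, nonsingular and quasi-projective. Each is open in a projective one. If $P$ is toric and projective, $H^*(P(\R))$ is generated by the classes $w_1$ of algebraic line bundles.

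The letters $k$ and $\kappa$ denote powers of $2$. For a field $E$, the set $D_k(E)$ of non-zero sums of $k$ squares is the group of similarity factors of the form $|y|^2$ on $E^k$. It is preserved by norms of finite extensions. A non-zero rational function on an $n$-dimensional variety which is non-negative at general real points lies in $D_k$ for $k\geq2^n$. These facts are due to Pfister and Scharlau; see \cite{Lam}.

\section{Elementary extensions of finite complexes}\label{Sec:Top}

We study here an operation on complexes which will later be realised by birational maps.

\begin{dfn}
Let $\mathcal Z$ be the class of finite products of spheres and real projective spaces. An \emph{elementary extension} of a finite complex $K$ is a complex
\[K'=K\cup_\alpha(Z\times\RP^c),\qquad Z\in\mathcal Z,\quad c\geq1,\quad \alpha\colon Z\times\RP^{c-1}\to K.\]
\end{dfn}

The map $H_*(K)\to H_*(K')$ is injective. Taking $Z$ to be a point and $\alpha$ constant gives $K\vee S^c$.

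There are countably many homotopy classes of maps $\alpha$ at each stage. So a connected $K$ has a sequence of elementary extensions whose union $K_\infty$ satisfies:
\[(*)\qquad\text{every map $Z\times\RP^{c-1}\to K_\infty$, with $Z\in\mathcal Z$, extends to $Z\times\RP^c$.}\]

\begin{lem}\label{Lem:Hur}
The Hurewicz maps $\pi_p(K_\infty)\to H_p(K_\infty)$ are injective, and $H_*(K_\infty)$ is spanned by images of fundamental classes of products of real projective spaces.
\end{lem}

\begin{proof}
Write $X=K_\infty$. By $(*)$ with $c=2$, the fundamental group of each component of $\Map(Z,X)$ has exponent $2$, and is therefore abelian. Taking $Z=S^{p-1}$ shows that $\pi_p(X)$ has exponent $2$ and that $\pi_1(X)$ acts trivially on it.

A Whitehead product of classes of degrees $p,q$ in $\Map(Z,X)$ is detected by a commutator in $\pi_1\Map(Z\times S^{p-1}\times S^{q-1},X)$, so it vanishes. For spheres $S_i$, a map from $Z\times(S_1\vee\dots\vee S_r)$ to $X$ thus extends to $Z\times S_1\times(S_2\vee\dots\vee S_r)$. By induction, any map from a finite wedge of spheres to $X$ extends to their product.

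The Hurewicz map is injective in degree $1$. Suppose that it is injective in degrees less than $p$. Choose bases $f_a\colon S^{n_a}\to X$ of these homotopy groups, and dual classes $\iota_a\in H^{n_a}(X)$. We get a $p$-connected map $X\to G=\prod_{q<p}K(\pi_q(X),q)$. We claim that each non-zero homogeneous $u\in H^*(G)$ is detected by some map $(\RP^N)^m\to X$.

By Serre \cite{Ser}, $u$ is a unique, possibly infinite, sum of products of distinct classes $\Sq^I\iota_a$, with $I$ admissible of excess at most $n_a$. Moreover, for given $a$, the polynomials $\Sq^I(x_1\cdots x_{n_a})$ in variables of degree $1$ are linearly independent. Give $\Sq^I\iota_a$ the weight $n_a$. Let $w$ be the greatest weight of a product occurring in $u$, and $r$ the least number of factors among the products of weight $w$.

Choose one product with these invariants, and take $r$ copies of $f_a$ for each index $a$ occurring in it. Extend the wedge of these maps to the product of the spheres. Precompose with the collapsing maps $(\RP^1)^{n_a}\to S^{n_a}$, and use $(*)$ to extend to $(\RP^N)^m$, with $N>\deg u$.

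The generators $x_i$ of the cohomology of this space are divided into blocks, one for each sphere. The pull-back of $\iota_a$ is the sum of three parts:
\begin{itemize}
\item the monomials $x_B=\prod_{i\in B}x_i$, for the blocks $B$ of type $a$;
\item some products of at least two distinct $x_B$;
\item monomials involving fewer than $n_a$ variables.
\end{itemize}
Steenrod squares preserve the set of variables involved in a monomial. In the pull-back of $u$, consider the monomials whose set of variables has $w$ elements and is a union of $r$ blocks. They come only from products of weight $w$ with $r$ factors, each factor being evaluated on a separate $x_B$. The resulting polynomials are linearly independent, since the factors of each product are distinct. This proves the claim.

Hence $H_{p+1}(X)\to H_{p+1}(G)$ is surjective. As $H_{p+1}(G,X)=\pi_p(X)$, the Hurewicz map is injective in degree $p$. The second assertion follows from the claim for large $p$.
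\end{proof}

\begin{cor}\label{Cor:Cycles}
Every homology class $v$ of a finite complex $K$ is represented by a map $V\to K$ from a closed manifold, such that all classes pulled back from $K$ are embedded.
\end{cor}

\begin{proof}
We may assume that $K$ is connected. By Lemma~\ref{Lem:Hur}, such a representative exists after finitely many elementary extensions. It suffices to descend from $K'=K\cup(Z\times\RP^c)$ to $K$.

Let $V\to K'$ be a representative, transverse to $Z\times\{o\}$, where $o\notin\RP^{c-1}$. Blowing up $Z\times\{o\}$ and its preimage gives $\tilde V\to\tilde K'$. Projection from $o$ gives a retraction $r\colon\tilde K'\to K$.

Let $u\in H^*(K)$. Then $r^*u$ differs from the pull-back of an extension of $u$ to $K'$ by the Gysin image of a class on the exceptional locus $Z\times\RP^{c-1}$. Both terms become embedded on $\tilde V$. The second vanishes on $[\tilde V]$, because $v$ comes from $K$ and so has zero intersection with $Z\times\{o\}$. Thus $\tilde V\to K$ is as required.
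\end{proof}

\begin{prop}\label{Prp:Reduction}
Simple homotopy equivalences and elementary extensions generate an equivalence relation $\sim$ on connected finite complexes which has only one class.
\end{prop}

\begin{proof}
Let $f\colon S^p\to K$, with $p\geq1$, be zero in homology. By Lemma~\ref{Lem:Hur} it is null-homotopic in an iterated elementary extension $K_1$ of $K$. So
\[K\cup_fD^{p+1}\sim K_1\cup_fD^{p+1}\sim K_1\vee S^{p+1}\sim K.\]
We may thus add and remove cells with null-homologous attaching maps.

Let $K$ have one vertex and dimension $n$. If $n\leq1$ it is equivalent to a point. Otherwise we lower $n$ as follows. Add a second copy of each $(n-1)$-cell, which amounts to taking a wedge with spheres. The $(n-1)$-skeleton is now equivalent to a wedge of a copy of the old one with spheres $S_a$, one for each original $(n-1)$-cell. The span $H$ of the homology classes of the attaching maps of the $n$-cells projects injectively to the span of the $[S_a]$.

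We can therefore write the skeleton as $U\vee\bigvee_{a\in A}S_a$, where $H$ projects isomorphically to the span of the $[S_a]$, $a\in A$. Let $r$ be the collapse onto $U$, and choose combinations $g_a$ of attaching maps with $[g_a]=[S_a]+r_*[g_a]$. Attach cells along the maps $S_a-r\circ g_a$, which are null-homologous in the whole complex. These cells cancel the $S_a$.

What remains is $U$ with $n$-cells attached, and the classes of the attaching maps lie in the span of the $2r_*[g_a]=0$. Hence $K\sim U$.
\end{proof}

\section{Walls and quadric bundles}\label{Sec:Walls}

In this section $P$ is a projective toric variety of dimension $n\geq2$.

\begin{dfn}
A \emph{wall} of a domain $W\subset P(\R)$ is a regular map $g\colon D\to P(\R)$, from a compact connected algebraic manifold, which is a diffeomorphism onto $\partial W$.
\end{dfn}

The inverse of $g$ need not be regular. However, $g$ has odd degree onto the Zariski closure of $\partial W$, so the general real points of this hypersurface lie in $\partial W$. Its line bundle is thus trivial on $P(\R)$. Hence there is $f\in\R(P)$ which, at general points, is positive in $W$ and negative outside. We put
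\[X_k(W)=\{|y|^2=f\}\subset P\times\A^k.\]
For $k\geq2^n$, its birational class does not depend on $f$. We write $W\approx W'$ if $X_k(W)$ and $X_k(W')$ are stably birational for all large $k$. The aim of the section is the following result.

\begin{thm}\label{Thm:Isotopy}
Let $g_0,g_1\colon D\to P(\R)$ be walls of $W_0,W_1$, with the same source. If an isotopy of $P(\R)$ carries $(g_0,W_0)$ to $(g_1,W_1)$, then $W_0\approx W_1$.
\end{thm}

We begin with two lemmas. The second is close to the extension results of \cite{KN}.

\begin{lem}\label{Lem:Linear}
Let $A$ be an \'etale algebra of degree $d$ over a field $E$ of characteristic $0$. Let $\Pi\subset A$ be a linear subspace, $a\in A^*$, and $k\geq\max(d,4)$. If the $E$-variety
\[T=\{z\in A^k\mid a|z|^2\in\Pi\}\]
has a rational point $z_0$ with $|z_0|^2\in A^*$, then it is rational.
\end{lem}

\begin{proof}
A similarity with factor $|z_0|^2$ reduces us to the case where $a=1$ and $1\in\Pi$. The map $z\mapsto|z|^2$ is flat with geometrically integral fibres, so $T$ is integral. Write $A=E\oplus A_0$ and $z=v+z'$, with $v\in E^k$ and $z'\in A_0^k$. Since $|v|^2\in\Pi$, the equations read
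\[2v\cdot z'+|z'|^2\in\Pi.\]
They are affine in $v$, and have maximal rank when the coordinates of $z'$ span $A_0$.
\end{proof}

\begin{lem}\label{Lem:Interp}
Let $\pi\colon V\to U$ be a regular map of irreducible algebraic manifolds, with $U$ compact. Let $S\subset V$ be a compact algebraic subset, near which $\pi$ is a diffeomorphism onto an open set. Assume that each irreducible algebraic subset of $S$ maps birationally to the Zariski closure of its image.

Let $\tau\colon U\to\R$ be continuous, with $\tau\pi$ regular near $S$. For all $R\geq1$ and $\eta>0$ there is $\gamma\in\R(U)$ such that, at general real points,
\[|\gamma-\tau|\leq\eta\,\dist(\cdot,\pi(S))^R.\]
\end{lem}

\begin{proof}
Distances are truncated at $1$. For $S=\emptyset$ this is Weierstrass' theorem. We use induction on $\dim S$, identify a neighbourhood of $S$ with its image, and write $\delta=\dist(\cdot,S)$.

At the generic points of the components of $S$ of top dimension, $\pi$ induces isomorphisms of completed local rings. So there are $r\in\R(U)$ and regular functions $d,e$ on $U$ with the following properties:
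\begin{itemize}
\item $dr$ is regular, and $S'=S\cap\{d=0\}$ has smaller dimension than $S$;
\item $e$ vanishes on $S$, and has no other zero outside $\{d=0\}$;
\item $r-\tau$ vanishes to order $2R$ along $S\setminus S'$.
\end{itemize}
Let $\gamma'$ be a solution for $S'$, with constants $R',\eta'$, and put
\[\gamma=\chi r+(1-\chi)\gamma',\qquad\chi=\frac{\eps'd^{2N}}{\eps'd^{2N}+e^{2R}}.\]
We split $U$ into $U_1=\{\delta\leq\eps|d|\}$ and $U_2=\{\delta\geq\eps|d|\}$.

On $U_1$, Taylor's formula gives $|r-\tau|\leq C\delta^{2R}/|d|$, which is at most $\eta\delta^R/2$ for small $\eps$. On $U_2$, {\L}ojasiewicz's inequality gives $|d|^c\leq C|e|$ for some $c$. Hence $\chi|r-\tau|\leq C\eps'|d|^{2N-2Rc-1}\leq\eta\delta^R/2$ there, for large $N$ and small $\eps'$.

Finally, a power of $\dist(\cdot,S')$ is bounded by $C(\delta+|d|)$. This is $O(|d|)$ on $U_1$, where $1-\chi=O(\delta^{2R}d^{-2N})$, and it is $O(\delta)$ on $U_2$. Thus $(1-\chi)|\gamma'-\tau|\leq\eta\delta^R/2$ for large $R'$ and small $\eta'$.
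\end{proof}

We describe maps $D\to P(\R)$ by Cox coordinates $X_i$. Let $L_i$ be the pull-back by $g_0$ of the line bundle of $X_i$. Let $\mathcal S$ be the open set of smooth sections $\sigma$ of $\bigoplus L_i$ which define an embedding $g_\sigma$ onto the boundary of a domain $W_\sigma$. The side $W_\sigma$ is chosen continuously as $\sigma$ moves.

A toric chart $\A^n\subset P$ has coordinates $x_i=X_im_i$, $i\in I$, where the $m_i$ are Laurent monomials in the $X_l$, $l\notin I$. Using an algebraic metric, put
\[\rho=\Big\|\prod_{l\notin I}X_l\Big\|^{2M},\]
with $M$ so large that all the $\rho m_i^{\pm1}$ are regular on $P(\R)$.

A \emph{direction} is a chart together with linear coordinates $(x',t)$ on it. Adding $s\rho(p)$ to the coordinate $t$ of a point $p$ defines a regular map $\Psi\colon P(\R)\times\R\to P(\R)$. It changes only the $X_i$ with $i\in I$, so $\rho(\Psi(p,s))/\rho(p)$ is regular and positive.

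The determinant of $\rho\partial_t$ and $dg_\sigma$ is a section of $\bigotimes L_i\otimes\det T^*D$. This bundle is trivial, since $g_0(D)$ is two-sided. Fixing a regular trivialisation, we get a function $\nu(\sigma)$ on $D$, which depends regularly on the $1$-jet of $\sigma$.

\begin{prop}\label{Prp:Line}
Fix $\sigma_*\in\mathcal S$ and a direction. There is $c>0$ with the following property. Let $\sigma,\sigma'$ be regular sections close to $\sigma_*$, defining walls $g,g'$ of $W,W'$. Assume that $x'g=x'g'$ and that
\[tg'-tg=\beta\cdot(\rho g)\,\nu(\sigma)=\beta'\cdot(\rho g')\,\nu(\sigma'),\]
where $\beta,\beta'$ are regular and have $C^1$ norm at most $c$. Then $W\approx W'$.
\end{prop}

\begin{proof}
We may assume that $\nu(\sigma)\neq0$, so that $L=\R(D)$ is a finite extension of $\K=\R(x')$. Put $\theta=tg$, $\theta'=tg'$ and $E=\R(X_k(W))$. Steps 1 to 4 show that, for large $k$, there is $t'\in E$ with
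\begin{equation}\label{Eq:Point}
(t'-\theta')/(t-\theta)\in D_k(L\otimes_\K E).
\end{equation}

\emph{Step 1: a neighbourhood of the wall.}
Apply (NT) to the identity of $P(\R)$ and the submanifold $g(D)$. We get an algebraic manifold $P'\supset D$ and a regular diffeomorphism $P'\to P(\R)$ extending $g$. Let $\varphi$ be a regular function on $P'$ with a simple zero along $D$, positive exactly inside $W$. We choose it close to a smooth function depending only on $\sigma_*$.

We view $\varphi$, $\dot\varphi=\rho\partial_t\varphi$ and $w=\rho\dot\varphi$ as analytic functions on $P(\R)$, and put $w_D=wg\in L$. After multiplying $\beta$ by a regular unit with uniformly bounded $C^1$ norm, we have $\theta'-\theta=\beta w_D$.

Let $p_\gamma=\Psi(p,\gamma\dot\varphi(p))$ be the point obtained by adding $\gamma w(p)$ to $t$. For $|\gamma|\leq1$, Taylor's formula gives
\begin{gather*}
\varphi(p_\gamma)=\varphi(p)+\dot\varphi(p)^2(\gamma+\gamma^2R_1),\\
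\dot\varphi(p_\gamma)=\dot\varphi(p)(1+\gamma R_2),\qquad w(p_\gamma)=w(p)(1+\gamma R_3),
\end{gather*}
where the $R_i$ are analytic and uniformly bounded in $C^1$. In particular $|\partial_tw|\leq C_0$. This constant, and the small constant $c_0$ below, depend only on $\sigma_*$ and the direction.

\emph{Step 2: an algebraic description of this neighbourhood.}
Each of $\varphi,\dot\varphi$ is algebraic over $\R(P)$, so it divides a non-zero regular function on $P(\R)$. Both therefore have normal crossings on some nonsingular projective birational model $\hat P\to P$.

Let $\Delta\subset\hat P(\R)$ be an irreducible nonsingular hypersurface. An irreducible component of its preimage in $\hat P(\R)\times_{P(\R)}P'$ maps injectively to $\Delta$, hence with odd degree, hence surjectively. So the preimage is irreducible, and $\varphi,\dot\varphi$ have constant orders along $\Delta$. Their divisors are thus algebraic. Consequently, up to positive analytic factors, they equal regular functions $\varphi_0,\varphi_1$ on $\hat P(\R)$.

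We use $f=\varphi_0/\varphi_1^2$ to define $X_k(W)$, and blow up further so that $f\colon\hat P\to\p^1$ is a morphism. On the open set
\[\Omega=\{|\varphi/\dot\varphi^2|<4c_0\}\subset\hat P(\R),\]
the equation $\varphi/\dot\varphi^2+\gamma+\gamma^2R_1=0$ has a unique small solution $\gamma$, which is analytic. The corresponding point $p_\gamma$ lies on the wall. This embeds $L(t)$ in the meromorphic functions on $\Omega$. Put
\[s=(t-\theta)/w_D,\qquad G=f/s\qquad\text{in }L(t).\]
Then $s$ is analytic on $\Omega$, and $G$ is a positive unit there. By Step 1, the subset $\{|s|\leq c_0\}$ of $\Omega$ is compact, and every general point of $D\times\R$ with $|s|\leq c_0$ comes from $\Omega$.

The normalisation of $\hat P$ in $L(t)$ has an analytic section over $\Omega$, so it is \'etale along this section. Resolve its singularities, and the indeterminacy of $s$, away from the section. We get a nonsingular projective model $V$ of $L(t)$, in which $\Omega$ is identified with an open subset of $V(\R)$ containing $\{|s|<c_0\}$.

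\emph{Step 3: moving the locus $y=0$.}
Choose regular functions $\xi_1=1,\xi_2,\dots,\xi_\ell$ which embed $V(\R)$ biregularly, with $\ell$ a power of $2$. Put $\omega_a=\xi_aG/(1+G^2)$. Assume that $k/\ell\geq2^{n+2\ell}$, and split $y$ into $\ell$ blocks $y_a$ of equal size.

Let $r_a=|y_a|^2$, so that $\sum r_a=f$, and let $v_a$ be the first coordinate of $y_a$. The functions $v_1,\dots,v_\ell,r_1,\dots,r_{\ell-1}$ identify the function field of
\[U=\hat P(\R)\times(\RP^1)^{2\ell-1}\]
with a subfield of $E$. For small $\eps>0$, define the following elements of $L\otimes_\K\R(U)$:
\[\psi_a=\eps\,\frac{\omega_a(v_a+\omega_a)}{1+v_a^2},\qquad
\zeta_a=\frac{r_a+2v_a\psi_a+\psi_a^2}{G},\qquad h=\sum_a\zeta_a.\]
Then $G\zeta_a$ is a sum of $k/\ell$ squares in $L\otimes E$: it is obtained from $|y_a|^2$ by replacing $v_a$ with $v_a+\psi_a$. Moreover $|h-s|\leq C\eps$ at all general real points.

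Consider the Zariski open subset of $V(\R)\times(\RP^1)^{2\ell-1}$ where the $\zeta_a$ are regular, and let $S$ be their common zero set in it. On $S$ we have $|s|\leq C\eps$. So $S$ lies over $\Omega$, and it is compact, being a graph over the set $\{h=0\}\subset\Omega\times(\RP^1)^\ell$.

We check the birationality hypothesis of Lemma~\ref{Lem:Interp}. Let $Z\subset S$ be irreducible, and let $E_0\subset\R(Z)$ be the function field of its image in $U$. The degree $[\R(Z):E_0]$ is odd, because $Z\to U$ is injective.

If $v_a$ is not identically infinite on $Z$, the equation $\zeta_a=0$ shows that $\psi_a$ has degree at most $2$ over $E_0$, so $\psi_a\in E_0$. The definition of $\psi_a$ then gives $\omega_a\in E_0$ for the same reason. If $v_a=\infty$ on $Z$, the equation reads $r_a+2\eps\omega_a=0$, and again $\omega_a\in E_0$. Thus all the $\xi_a=\omega_a/\omega_1$ lie in $E_0$, and $\R(Z)=E_0$.

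\emph{Step 4: construction of $t'$.}
We look for $t'=t+\rho\varphi_1\gamma$ with $\gamma\in\R(U)$. Then
\[s':=(t'-\theta')/w_D=s-\beta+\mu\gamma,\]
where $\mu=\rho\varphi_1/w_D$ is a positive unit on $\Omega$. Let $\chi$ be a cut-off function on $\Omega$, equal to $1$ on $\{|s|\leq c_0/2\}$ and supported in $\{|s|<c_0\}$. We take $\gamma$ from Lemma~\ref{Lem:Interp}, applied to $\tau=\chi\,(h-s+\beta)/\mu$, with $R$ large and $\eta$ small. Let $\eta_1>0$ be small, and consider a general real point of $V\times(\p^1)^{2\ell-1}$.

If $|s|\leq c_0/2$, then $s'-h=\mu(\gamma-\tau)$. By {\L}ojasiewicz's inequality we can ensure that
\[|s'-h|<\min(\eta_1,|\zeta|).\]

If $|s|\geq c_0/2$, then $|w|\leq|w_D|+C_0|t-\theta|\leq(2/c_0+C_0)|t-\theta|$. On the other hand, $|t'-t|\leq(2\sup|\beta|+C\eps+C\eta)|w|$ everywhere. So both $s'/s$ and $h/s$ lie in $[1/2,3/2]$, if $c$, $\eps$ and $\eta$ are small. The condition on $c$ involves only $c_0$, $C_0$ and the uniform bounds of Step 1.

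Now put
\[m=\frac{s'h+\eta_1^2}{s'^2+\eta_1^2},\qquad\text{so that}\qquad ms'-h=\frac{\eta_1^2(s'-h)}{s'^2+\eta_1^2}.\]
In both cases $m>0$ and $|ms'-h|<|\zeta|$; in the second case we use $|\zeta|\geq|h|/\sqrt\ell$. The functions
\[\lambda_a=1+(ms'-h)\,\zeta_a/|\zeta|^2\]
are therefore positive at all general real points, and $\sum\lambda_a\zeta_a=ms'$. By Pfister's theorem, $m$ and the $\lambda_a$ lie in $D_{k/\ell}$. Hence
\[fm\,s'/s=\sum_a\lambda_aG\zeta_a\]
is a sum of $k$ squares in $L\otimes E$. Since $f,m\in D_k$, this proves \eqref{Eq:Point}.

\emph{Step 5: the correspondence.}
Let $F(t)$ and $F'(t')$ be the norms, from $L$ to $\K$, of $t-\theta$ and $t'-\theta'$. On a general real line $x'=\text{const}$, the functions $f$ and $F$ change sign at the same points. So $X_k(W)$ is birational to $|y|^2=aF(t)$, for some $a\in\K^*$.

Extend $\beta$ to a $C^1$-small function on $P(\R)$. The diffeomorphism $p\mapsto p_{\beta(p)}$ is increasing on each line and carries $W$ to $W'$. So $X_k(W')$ is birational to $|y|^2=aF'(t')$, with the same $a$.

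Consider the $\K$-variety $Z$ of all $(t,t',z,z')$, with $z\in L^k$ and $z'\in\K^k$, such that $|z|^2$ and $|z'|^2$ are invertible and
\[|z'|^2\,(t'-\theta')=(t-\theta)\,|z|^2.\]
Taking norms gives $F'(t')/F(t)\in D_k(\K(Z))$. The pull-backs of $X_k(W)$ and of $X_k(W')$ to $Z$ are thus birational.

The generic fibre of the first pull-back over $X_k(W)$ is open in the variety of Lemma~\ref{Lem:Linear}. Here $A=(L\otimes E)\times E$, the multiplier is $(t-\theta,1)$, and $\Pi$ is spanned by $(1,0)$ and $(-\theta',1)$. By \eqref{Eq:Point} this fibre has a rational point, so it is rational.

The hypotheses are symmetric in $g$ and $g'$. So is $Z$, after the inversions $z\mapsto z/|z|^2$ and $z'\mapsto z'/|z'|^2$. Hence the generic fibre over $X_k(W')$ is rational as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Isotopy}]
The isotopy lifts to a path in $\mathcal S$. Smooth isomorphisms of algebraic line bundles are limits of regular ones, so we may take regular sections as its ends. Regular sections are dense in $\mathcal S$. It therefore suffices to prove that $W_\sigma\approx W_{\sigma_1}$ for all regular $\sigma,\sigma_1$ close to a given $\sigma_*$.

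For a chart with a basis of $\R^n$, let $\phi(\sigma)$ be the product of $\rho g_\sigma$ and of the $n$ functions $\nu(\sigma)$ attached to the basis vectors. We first show that
\begin{equation}\label{Eq:Move}
W_\sigma\approx W_{\sigma+\phi(\sigma)^R\alpha}\qquad\text{for $R\geq6$ and $\alpha$ small and regular.}
\end{equation}
The chart coordinates of the two maps differ by $\phi(\sigma)^{R-2}$ times a small regular vector. Add the components of this vector in the chosen basis one at a time. The intermediate maps are given by sections congruent to $\sigma$ modulo small multiples of $\phi(\sigma)^{R-3}$. Their functions $\phi$ thus equal $\phi(\sigma)$ up to units close to $1$. So Proposition~\ref{Prp:Line} applies to each step, which proves \eqref{Eq:Move}.

Now choose finitely many charts and bases such that the functions $\phi_l(\sigma_*)$ have no common zero, and write $\phi_l=\phi_l(\sigma_1)$. Fix a large $R$. For $j=1$ we can write
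\[\sigma_1-\sigma=\sum_{l\geq j}\phi_l^R\alpha_l,\]
with $\alpha_l$ small and regular. Suppose that this holds for some $j$. Since $\phi_j(\sigma)$ depends regularly on the $1$-jet of $\sigma$, the difference $\phi_j(\sigma)-\phi_j$ is a combination of the $\phi_l^{R-1}$, $l\geq j$, with small regular coefficients. Solving this relation for $\phi_j$ gives
\[\sigma_1-\sigma=\phi_j(\sigma)^R\alpha+\sum_{l>j}\phi_l^{R-1}\alpha'_l,\]
with $\alpha,\alpha_l'$ small and regular. By \eqref{Eq:Move} we may replace $\sigma$ with $\sigma+\phi_j(\sigma)^R\alpha$. This replaces $(j,R)$ with $(j+1,R-1)$, and after finitely many steps $\sigma=\sigma_1$.
\end{proof}

\section{Balanced walls}\label{Sec:Bal}

We now single out a class of models to which Theorem~\ref{Thm:Isotopy} can always be applied. Let $P$ be a projective toric variety, and let $W=\{\varphi\geq0\}\subset P(\R)$ be a domain, where $0$ is a regular value of $\varphi$. We put
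\[W^{(j)}=\{(p,u)\in P(\R)\times\R^j\mid |u|^2\leq\varphi(p)\}.\]
This is $W\times D^j$ with rounded corners, and we regard it as a domain in $(P\times(\p^1)^j)(\R)$. For large $j$, the homology of $\partial W^{(j)}$ consists of a copy of $H_*(W)$ in low degrees and of its Poincar\'e dual in high degrees. We accordingly view classes of $H_*(W)$ and $H^*(W)$ as classes on this boundary. Let $J(W)$ be the kernel of $H_*(W)\to H_*(P(\R))$.

Fix $\kappa$, and let $C$ be the algebraic manifold
\[|y|^2=Q(t):=(1-t^2)(t-3)(t-4),\qquad y\in\R^\kappa.\]
It consists of two $\kappa$-spheres: $C_1$ over $[-1,1]$ and $C_2$ over $[3,4]$. Let $z\in H^\kappa(C)$ be the sum of their point classes.

\begin{dfn}
Let $D$ be a compact algebraic manifold, with a regular map which is a diffeomorphism onto the boundary of a domain isotopic to $W^{(j)}$. We say that $D$ is \emph{balanced} if:
\begin{enumerate}
\item[(a)] $u\times z$ is algebraic on $D\times C$, for each $u\in H^*(W)$;
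\item[(b)] $v\times[C_1]$ is algebraic on $D\times C$, for each $v\in J(W)$;
\item[(c)] each $v\in H_*(W)$ is algebraic on $D$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{Prp:Unique}
Let $W$ be connected. If two domains $W_0,W_1$ isotopic to $W^{(j)}$ have balanced walls $D_0,D_1$, for the same $\kappa$, then $W_0\approx W_1$.
\end{prop}

\begin{proof}
The isotopies give a diffeomorphism $D_0\to D_1$. Choose a basis $(u_i)$ of $H^*(W)$ containing a basis of the image of $H^*(P(\R))$, and let $(v_i)$ be the dual basis. The class of the graph is $\sum(u_i\times v_i+v_i\times u_i)$.

If $u_i$ comes from $P(\R)$, then $u_i\times v_i$ is algebraic by (c). Otherwise $v_i\in J(W)$. Then $u_i\times v_i$ is the composite of the correspondences in (a) and (b), because $\langle z,[C_1]\rangle=1$. The same applies to $v_i\times u_i$, so the class of the graph is algebraic.

The Stiefel--Whitney classes of the graph come from $D_0$. By (IS) and (NT), it has a model $D$ with regular diffeomorphisms onto $D_0$ and $D_1$, close to the projections. Theorem~\ref{Thm:Isotopy} applies to the two resulting walls with source $D$.
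\end{proof}

The existence of balanced walls rests on the following construction.

\begin{lem}\label{Lem:Test}
Let $K$ be a finite complex. For large $\kappa$ there are a compact stably parallelisable algebraic manifold $Y$ and a continuous map $\iota\colon K\to Y$ such that:
\begin{enumerate}
\item for $u\in H^*(K)$, the class $u\times z$ is the pull-back of an algebraic class on $Y\times C$;
\item for $v\in\tilde H_*(K)$, the class $\iota_*v\times[C_1]$ is algebraic on $Y\times C$.
\end{enumerate}
In particular all the classes $\iota_*v$ are algebraic.
\end{lem}

\begin{proof}
Represent a basis of $\tilde H_*(K)$ by manifolds $V_a$ as in Corollary~\ref{Cor:Cycles}. By adding to $V_a$ a copy of itself mapped to a point, we may assume that $V_a=\partial T_a$. Let $V=\coprod V_a$, and let
\[K^+=K\cup(V\times[0,1])\cup\coprod T_a,\]
where $V\times\{0\}$ is attached to $K$.

Let $B$ be the boundary of a regular neighbourhood of $K^+$ in a Euclidean space of large dimension, chosen to be a product over $V\times[1/4,3/4]$. The retraction $B\to K^+$ has a section. The part $A$ of $B$ over $V\times\{1/2\}$ is a sphere bundle over $V$. It cuts $B$ in two, and the side $B^+$ which retracts to $K$ has the homology of $K$ in degrees up to $\dim K$.

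Give $A$ a model as in (BT). The classes pulled back from $K$ are then algebraic on $A$, and so are the homology classes of dimension at most $\dim K$. Extend this model to $B$ by (NT). Let $\delta$ be a regular function on $B$ with a simple zero along $A$ and with $B^+=\{\delta\geq0\}$. For $\kappa\geq2^{\dim B}$, put
\[Y=\{|y|^2=\delta\}\subset B\times\R^\kappa,\]
and let $\iota$ be a lift of $K\to B^+$.

Cycles on $Y\times C$ are obtained as follows. Let $N$ be a closed manifold with $\dim N\leq\dim B$. Let $\psi\colon N\to B$ be null-bordant and $t\colon N\to\R$ be smooth. Assume that $\delta\psi$ and $Q(t)$ have simple zeros and the same sign. Assume also that $t^{-1}(e)\to A$ has algebraic bordism class, for each root $e$ of $Q$.

Apply (NT) to these hypersurfaces, and then to $N$. This makes $\psi$ and $t$ regular and keeps the assumptions. The regular function $\delta\psi/Q(t)$ is positive, so it is the factor of a similarity $M$ of $|y|^2$ with rational coefficients on $N$. The rational map
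\[\{(p,y)\in N\times\R^\kappa\mid |y|^2=Q(t(p))\}\dashrightarrow Y\times C,\qquad(p,y)\mapsto(\psi(p),M(p)y;\,t(p),y)\]
defines an algebraic class $\Gamma_N$.

For (2), let $N$ be the double of $T_a\cup(V_a\times[1/3,1])$, mapped to $B$ by folding and the section. Let $t$ take values in $(-2,2)$, and run through $[-1,1]$ across the cylinder $\psi^{-1}(B^+)$. Then
\[\Gamma_N=\iota_*[V_a]\times[C_1]+v'\times[\mathrm{pt}],\]
as one sees from the fibre over a general point of $C_1$. The class $v'$ is the projection of $\Gamma_N$ to $Y$, so it is algebraic. This proves (2).

For (1), represent $u$ by a proper map from a manifold to an open neighbourhood of the part of $B$ over $K\cup(V\times[0,2/3])$. We take this neighbourhood in the Euclidean space, and homotopy equivalent to $K$. Pull the representative back transversally to that part of $B$, and let $N$ be the double of the result, with $\psi$ the folding map.

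The set $\psi^{-1}(B^+)$ consists of two copies of a relative cycle dual to $u$. Let $t$ map the first copy to $(-1,1]$, the second to $[3,4)$, and the cylinder between them to $[1,3]$. The push-forwards to $A$ of the Stiefel--Whitney monomials of $t^{-1}(1)$ and $t^{-1}(3)$ are pulled back from $K$. So (IS) gives the required bordism condition.

Up to classes of degree at least $\kappa$ on $Y$, which vanish on $K$, the class $\Gamma_N$ is $u_1\times[\mathrm{pt}_1]+u_2\times[\mathrm{pt}_2]$. Here $u_i$ is dual to the preimage in $Y$ of the $i$th copy, so $\iota^*u_i=u$.
\end{proof}

\begin{prop}\label{Prp:Exist}
Let $\pi\colon\tilde P\to P$ be the blow-up of a nonsingular toric subvariety $\Lambda$, possibly empty. Let $W\subset P(\R)$ be a connected domain with boundary transverse to $\Lambda(\R)$. For large $\kappa$, and then large $j$, there is a domain $W'$ close to $W^{(j)}$ such that both $W'$ and its preimage in $\tilde P(\R)\times\R^j$ have balanced walls.
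\end{prop}

\begin{proof}
A subscript $\Lambda$ denotes the preimage of $\Lambda(\R)$. Let $D=\partial W^{(j)}$. We construct a model for which both $D$ and $D_\Lambda$ are balanced, the latter with respect to $W_\Lambda\subset\Lambda(\R)$.

\emph{The target.} Let $\iota_1\colon W\to Y_1$ and $\iota_2\colon W_\Lambda\to Y_2\subset\R^m$ be smooth maps given by Lemma~\ref{Lem:Test}. For large $m$ the normal bundle of $Y_2$ is trivial. So there is a regular map $F\colon\R^m\to\R^{m-\dim Y_2}$ which vanishes on $Y_2$ and is submersive there. Let $x$ be a column of generators of the ideal of $\Lambda(\R)$.

Let $T$ be the set of triples $(p,\zeta,H)$, with $p\in P(\R)$, $\zeta\in\R^m$ and $H$ a matrix, such that
\[F(\zeta)=H\,x(p),\qquad\text{and}\qquad\zeta\in Y_2\ \text{ if }p\in\Lambda(\R).\]
The second condition is Zariski open, and $T$ is an algebraic manifold. Any smooth extension $\zeta$ of $\iota_2$ to $W$ lifts to a smooth map $W\to T$ over $P(\R)$.

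\emph{The cycles.} Represent a basis of $H_*(W)$, containing a basis of $J(W)$, by closed manifolds $V\to W$ transverse to $\Lambda(\R)$. Since the map from unoriented bordism to homology has a natural section, we may take $V$ null-bordant in $P(\R)$ when its class lies in $J(W)$. In that case let $\Sigma=V\times C_1$, and otherwise let $\Sigma=V\times\{\mathrm{pt}\}$. Do the same for $W_\Lambda\subset\Lambda(\R)$. Each $\Sigma$ maps to $T\times Y_1\times C$.

We claim that $\Sigma_\Lambda\to\Lambda(\R)\times Y_1\times Y_2\times C$ has algebraic bordism class. The image of a Stiefel--Whitney monomial is a sum of terms
\[a\times\iota_{1*}v_1\times\iota_{2*}v_2\times b,\]
where $b$ is $[C_1]$ or a point, and each $v_i$ is either a reduced class or a base point. If $b=[C_1]$, the terms in which both $v_i$ are base points add up to zero, because $V_\Lambda$ is null-bordant in $\Lambda(\R)$. All other terms are algebraic by Lemma~\ref{Lem:Test}. The claim follows from (IS). The same argument applies to $\Sigma\to P(\R)\times Y_1\times C$.

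Apply (NT) first to $\Sigma_\Lambda$ and then, in the transverse case, to $\Sigma$. Approximate $\zeta$ by a regular map which extends the regular map $\Sigma_\Lambda\to Y_2$. In the transverse case, the entries of $x$ generate the ideal of $\Sigma_\Lambda$, and their smooth relations are generated by regular ones. So $F(\zeta)=Hx$ has a regular solution $H$ close to the given smooth one. If $\Sigma=\Sigma_\Lambda$, any $H$ is a solution. Thus each map $\Sigma\to T\times Y_1\times C$ is approximated by regular maps on models of $\Sigma$.

\emph{The model.} For large $j$, embed the manifolds $\Sigma$ disjointly in $D$, over their maps to $W$. Their normal bundles are stably $TP|_\Sigma-T\Sigma$, so they are algebraic. The map $D\to W\to T\times Y_1$ extends over $W^{(j)}$, so it is null-bordant. Perturb it to agree with the regular maps on the $\Sigma$, and apply (NT). Approximate also the projection $D\to\R^j$ by a regular map.

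This gives a wall of a domain $W'$ close to $W^{(j)}$, with regular maps $D\to Y_1$ and $D_\Lambda\to Y_2$. These maps yield (a) for $D$ and $D_\Lambda$. If $\Sigma=V\times C_1$, the class of $\Sigma\to D\times C$ is $[V]\times[C_1]+[\Sigma]\times[\mathrm{pt}]$, which yields (b). The other $\Sigma$ complete (c). The same argument applies in $D_\Lambda$.

\emph{The blow-up.} Let $\tilde D$ be the blow-up of $D$ along $D_\Lambda$. It is a wall of $\tilde W'=\pi^{-1}(W')$. The blow-up formula expresses the homology and cohomology of $\tilde W'$ as direct sums of those of $W'$ and of shifted copies of those of $W'_\Lambda$. The maps involved are pull-backs, push-forwards and products with the exceptional class. They commute with the passage to the walls, where they are algebraic correspondences. They also commute with the inclusion in the ambient variety, so $J(\tilde W')$ decomposes into $J(W')$ and copies of $J(W'_\Lambda)$. Hence $\tilde D$ is balanced.
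\end{proof}

The Zariski closure of a wall may have real singular points. In affine space we can avoid them by the method of Akbulut and King \cite{AK92}, which moves the imaginary sheets of a finite map out of the way.

\begin{lem}\label{Lem:Smooth}
Let $W\subset\R^n$ be a connected domain. For large $\kappa$, and then large $j$, there is a polynomial $f$ on $\R^{n+j}$, with $0$ as a regular value, such that $\{f\geq0\}$ is isotopic to $W^{(j)}$ and has a balanced wall.
\end{lem}

\begin{proof}
Put $N=n+j$. Let $Y_1$ be as in the previous proof, with $\Lambda=\emptyset$, and let $\Sigma\subset\partial W^{(j)}$ be the union of the algebraic manifolds constructed there. Let $E$ be the double of a slightly larger domain, with $W^{(j)}$ inside the first half. The folding map gives a null-bordant map $E\to Y_1$. By (NT), $E$ has a model containing $\Sigma$ on which this map is approximated by a regular one.

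Approximate the folding map by a polynomial map $G\colon E\to\R^N$. After a general small linear perturbation of its graph, $G$ is finite on the complexification of $E$. Since $N>2\dim\Sigma$, it also sends no imaginary point of the complexification of $\Sigma$ to $\R^N$. In particular, $G(\Sigma)$ is the zero set of a polynomial $\lambda\geq0$.

Let $O\subset E$ be a neighbourhood of $W^{(j)}$ which $G$ embeds in the ball of radius $R/2$. Let $\mathcal T$ be the set of complex points lying over the real ball of radius $2R$; then $O$ is open in $\mathcal T$. Choose a function $\tau$ on $\mathcal T$ which is a smooth defining function of $W^{(j)}$ on $O$, and equals $-1$ outside a compact subset of $O$. Write $\tau=\sum\theta_i\tau_i$, where the $\theta_i$ generate the ideal of $\Sigma$, and the $\tau_i$ are continuous, smooth on $O$ and compatible with conjugation.

As $G$ is finite, such functions are limits of real polynomials, uniformly on $\mathcal T$ and in the $C^\infty$ topology on $O$ (\cite[Theorem 8]{AK92}; a detailed proof is in \cite[\S2]{Ban}). Choose approximations $\tilde\tau_i$ and put
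\[t=\sum\theta_i\tilde\tau_i-\lambda(G)\,\big(|G|^2/R^2\big)^M.\]
For large $M$ the last term is small on $O$, and dominates outside the ball of radius $2R$. So the only zeros of $t$ over $\R^N$ are the points of a nonsingular hypersurface $D\subset O$ close to $\partial W^{(j)}$.

This hypersurface contains $\Sigma$ and maps regularly to $Y_1$, so $G|_D$ is a balanced wall. The norm of $t$ along $G$ is a polynomial which vanishes on $\R^N$ exactly along $G(D)$, and simply. We take it for $f$, with the appropriate sign.
\end{proof}

\section{Blow-ups and flips}\label{Sec:Flips}

We turn the preceding results into a property of complexes, and show that this property is insensitive to elementary extensions.

\begin{dfn}
A connected domain $W$ in the real locus of a toric variety is \emph{good} if the following holds for all large $\kappa$, and then all large $j$: whenever a domain $W'$ isotopic to $W^{(j)}$ has a balanced wall, $X_k(W')$ is stably rational for all large $k$.
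\end{dfn}

By Propositions~\ref{Prp:Unique} and~\ref{Prp:Exist}, such a $W'$ exists, and it suffices to test one of them. Goodness is unchanged by isotopy, and by replacing $W$ with $W^{(1)}$. It is also unchanged by biregular isomorphisms of the ambient real loci, and independent of the toric compactification. Indeed, $J(W)$ is determined by the algebraic line bundles.

By Proposition~\ref{Prp:Exist}, a domain transverse to a toric centre is good if and only if its blow-up is good. A ball is good, because the round sphere is a balanced wall whose quadric bundle is a sphere.

Let $K$ be a connected finite complex \emph{over} a toric variety $P$, that is, with a continuous map to $P(\R)$. A \emph{thickening} of $K$ is a domain $W\subset P(\R)\times\R^n$ with a simple homotopy equivalence $K\to W$, compatible up to homotopy with the maps to $P(\R)$. Thickenings exist, and any two become isotopic after multiplication by discs. This follows from general position and the $s$-cobordism theorem; see \cite{Wall}. We call $K$ \emph{good} if its thickenings are good. This depends only on the simple homotopy type of $K$ over $P(\R)$, and is unchanged when $P$ is replaced with $P\times\A^1$.

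Let $\Lambda\subset P$ be a complete toric subvariety, and $U$ a closed tubular neighbourhood of $\Lambda(\R)$. Suppose that the part of $K$ over $U$ is a product $F\times U$. Then $K$ has a thickening which is a product over $U$: thicken $F$, and attach handles for the other cells outside $U$. Its blow-up is a thickening of the complex $\tilde K$ obtained by replacing $U$ with its blow-up. Thus \emph{$K$ is good if and only if $\tilde K$ is good.}

\begin{prop}\label{Prp:Flip}
Let $K'=K\cup_\alpha(Z\times\RP^c)$ be an elementary extension of a connected finite complex $K$, both regarded as complexes over a point. Then $K$ is good if and only if $K'$ is good.
\end{prop}

\begin{proof}
\emph{The toric varieties.} Let $P_1$ be the blow-up of the origin of $\A^c$; it is the total space of $\mathcal O(-1)$ on $\p^{c-1}$. The bundle $\mathcal O(-2)$ is trivial on real points. So the real locus of $P_1\times\A^c$ is biregular to that of the total space $P_2$ of $\mathcal O(-1)\oplus\mathcal O(-2)^c$. Let $Q_+$ be the blow-up of $P_2$ along the zero section.

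It has Cox coordinates $v,x\in\A^c$ and $h,e\in\A^1$, with weights
\[v:(1,0),\qquad h:(0,1),\qquad x:(-1,1),\qquad e:(-1,-1),\]
and it is the quotient of $\{v\neq0,\ (h,x)\neq0\}$. Let $Q_-$ be the quotient for the character $(-1,2)$, that is, the quotient of
\[\{v\neq0,\ x\neq0\}\ \cup\ \{h\neq0,\ (x,e)\neq0\}.\]
The action on this set is free, so $Q_-$ is nonsingular and quasi-projective.

The varieties $Q_\pm$ differ only along
\[\Lambda_+=\{x=e=0\}\cong\p^{c-1}\qquad\text{and}\qquad\Lambda_-=\{v=0\}\cong\p^c.\]
Both lie in the open set $h\neq0$, where we may put $h=1$ and recognise the standard flip. In particular, the blow-ups of $Q_\pm$ along $\Lambda_\pm$ coincide.

The inequality $|v|\,|(x,e)|\leq\eps$ defines tubular neighbourhoods $U_\pm$ of $\Lambda_\pm(\R)$ with a common boundary. Consider the map
\[s\colon\RP^{c-1}\to\partial U_\pm,\qquad s(v)=(v,\eps v/|v|^2,0).\]
It is a section of $U_+\to\Lambda_+(\R)$. Its projection to $\Lambda_-(\R)$ is the linear inclusion $\RP^{c-1}\subset\RP^c$.

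\emph{The complex $K'$.} Start with $K'\cup(K\times D^c)$ over $\A^c$, where $K'$ is attached along $K\times\{y_0\}$ and lies over a point $y_0\in\partial D^c$. It collapses to $K'$. Blow up the origin, which replaces $D^c$ with a disc bundle over $\RP^{c-1}$. Replace this, up to simple homotopy equivalence, with a tubular neighbourhood of the zero section of $P_2(\R)$, keeping the base point on the boundary.

Blow up the zero section. The neighbourhood becomes a connected domain $Y_+\subset Q_+(\R)$, which contains $U_+$ in its interior for small $\eps$. Let $Y_-\subset Q_-(\R)$ be obtained by replacing $U_+$ with $U_-$. We find that $K'$ is good if and only if
\[K'\cup(K\times Y_-)\]
is good over $Q_-$. In the same way, $K$ is good if and only if $K\times Y_+$ is good over $Q_+$.

\emph{The complex $K$.} Form the complexes
\[L_\pm=(K\times Y_\pm)\cup(Z\times U_\pm)\]
over $Q_\pm$, by gluing $(a,s(v))\in Z\times\partial U_\pm$ to $(\alpha(a,v),s(v))$. The complex $L_+$ collapses to $K\times Y_+$. Near $\Lambda_\pm$, the complexes $L_\pm$ are products with fibre $K\sqcup Z$, and their blow-ups coincide. So $K$ is good if and only if $L_-$ is good.

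Let $\chi\colon D^c\to\RP^c=\Lambda_-(\R)\subset Y_-$ be the characteristic map of the top cell. Up to simple homotopy equivalence, $L_-$ is obtained from $K\times Y_-$ by attaching $Z\times D^c$ along
\[(a,p)\mapsto\big(\alpha(a,\chi(p)),\,\chi(p)\big),\qquad p\in\partial D^c,\]
and $Z\times D^c$ maps to $Q_-(\R)$ by $\chi$. Now deform $\chi\colon D^c\to Y_-$ to the constant map $y_0$, both in the second coordinate of the attaching map and in the map to $Q_-(\R)$. This turns $L_-$ into $K'\cup(K\times Y_-)$, and proves the proposition.
\end{proof}

\begin{cor}\label{Cor:Good}
Every connected domain in $\R^n$ is good.
\end{cor}

\begin{proof}
The point is good, so Propositions~\ref{Prp:Reduction} and~\ref{Prp:Flip} show that every connected finite complex over a point is good. A triangulated domain is a thickening of itself.
\end{proof}

\section{Proof of the main results}\label{Sec:Proofs}

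Suppose that $0$ is a regular value of $f$ and that $\{f\geq0\}$ is isotopic to $W^{(j)}$. The variety $|y|^2=f$ is then nonsingular along its real locus, which is compact and diffeomorphic to $\partial W^{(j+k)}$. Resolve the singularities of a projective closure, away from this locus. No new real points appear, since on a nonsingular variety the real points of a dense Zariski open set are dense in the real locus. We get a nonsingular projective variety $X$ with
\[X(\R)\cong\partial W^{(j+k)}.\]

\begin{proof}[Proof of Theorem~\ref{Thm:Quadric}]
If $W$ is connected, take $f$ from Lemma~\ref{Lem:Smooth} and apply Corollary~\ref{Cor:Good}. Conversely, the number of connected components of the real locus is a stable birational invariant of nonsingular projective varieties. So if $X$ is stably rational, then $X(\R)$ is connected, and so is $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Nash}]
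Apply Theorem~\ref{Thm:Quadric} to a closed tubular neighbourhood $W$ of $M$. The variety $X$ is stably rational, and its real locus is $S_N(M)$, with $N=n+j+k$. The sphere $S^b$ is the real locus of a rational quadric. For large $b$, the product of $X$ with this quadric is rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Product}]
For large $N$, the normal bundle of $M$ in $\R^N$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Homotopy}]
Let $W\subset\R^n$ be a domain homotopy equivalent to $K$. As above, $\partial W^{(j+k)}\times S^b$ is the real locus of a nonsingular projective rational variety, for suitable arbitrarily large $j$, $k$ and $b$. Its projection to $W$ is $r$-connected once these integers are large enough.
\end{proof}

\end{document}
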